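\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{{\rm d}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ja}{\mathcal J_{\rm alm}(\omega)}
\newcommand{\Ji}{\mathcal J(\omega)}
\newcommand{\SE}{\mathcal S(E)}
\newcommand{\Om}{\boldsymbol\Omega}
\newcommand{\tOm}{\widetilde{\boldsymbol\Omega}}
\newcommand{\sch}{{\rm scal}^{\rm Ch}}
\newcommand{\ham}{\mathfrak{ham}(M,[\omega])}
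\newcommand{\Ham}{{\rm Ham}(M,[\omega])}
\newcommand{\Aut}{{\rm Aut}(M,[\omega])}
\newcommand{\ins}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}

\title[Moment maps without symmetry]{Moment maps on locally conformally symplectic manifolds\\ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angella, Calamai, Pediconi and Spotti realized $\sch+n\,\dd^*\theta$ as a moment map on locally conformally K\"ahler structures invariant under a compact group of Lee type. We remove the symmetry and the integrability. After an explicit correction, this function is a moment map on all compatible almost complex structures, for the largest group of twisted-Hamiltonian diffeomorphisms preserving the Donaldson-Fujiki form. For the full twisted-Hamiltonian group, we prove that this space has no local invariant K\"ahler structure, and we construct one, together with its moment map, on a bundle of complex volume forms over it.
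\end{abstract}

\maketitle

\section*{Introduction}

Let $\omega$ be a non-degenerate $2$-form on a compact, connected manifold $M^{2n}$. The space $\Ja$ of compatible almost complex structures is an infinite-dimensional K\"ahler manifold, with complex structure $u\mapsto Ju$ and symplectic form
$$
\Om_J(u,v)\coloneqq\int_M\tr(Juv)\,\omega^n .
$$
When $\omega$ is closed, Fujiki \cite{Fuj} and Donaldson \cite{Don97} proved that the scalar curvature is a moment map for the Hamiltonian group. Throughout the paper, groups act by pull-back, the fundamental vector field of $X$ is $X^*=-\Lie_X$, and a \emph{moment map} is an equivariant map to the dual of the Lie algebra whose $X$-component is smooth with differential $-\frac12\Om(X^*,\_)$.

Suppose now that $n\geq2$ and that $\omega$ is \emph{strictly locally conformally symplectic}, \emph{i.e.}\ $\dd\omega=\theta\wedge\omega$ with $\theta$ closed and not exact. The Hamiltonian group is then replaced by the group $\Ham$ generated by the Lie algebra $\ham$ of \emph{twisted-Hamiltonian} vector fields. These are the fields $X$ with $X\ins\omega=\dd h-h\theta$ for some function $h=\kappa(X)$. One of them is the field $V$ defined by $V\ins\omega=\theta$. Angella, Calamai, Pediconi and Spotti \cite{ACPS} looked for a moment map in this setting. They assume that a compact, connected group $\mathsf K\subset\Ham$ preserves $\omega$ and contains the flow of $V$ in its center. Their Theorem A states that
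$$
\mu\coloneqq\sch+n\,\dd^*\theta
$$
is then a moment map for the centralizer of $\mathsf K$, acting on the $\mathsf K$-invariant part of the set $\Ji$ of integrable structures. Here $\sch$ is the Chern scalar curvature. The recent account \cite[Section 4.3]{Ang} makes the same assumption, and similar ones appear in the weighted theories of \cite{AM,LU}. It is a strong restriction, since it forces $V$ to be a Killing field for every metric considered.

In this paper we make no such assumption. The flow of $V$ moves a structure $J$ along a curve $J^t$ in $\Ja$. At each point of $M$, the values of $J^{-t},J,J^t$ span a geodesic triangle in a Siegel space. We use its symplectic area to define the function
\begin{equation}\label{eq:nu}\tag{$\star$}
\nu(J)\coloneqq\frac{n}{4\log2}\int_0^\infty\Area(J^{-t},J,J^t)\,\frac{\dd t}{t^2}
\end{equation}
on $M$. We also set $\mathfrak g_\omega\coloneqq\{X\in\ham:\Lie_X\omega=0\}$.

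\begin{thmint}[see Section \ref{sec:main}]\label{thm:A}
Let $(M^{2n},\omega)$, $n\geq 2$, be any compact, connected, strictly locally conformally symplectic manifold.
\begin{itemize}
\item[a)] An element of $\Ham$ preserves $\Om$ if and only if it preserves $\omega$.
\item[b)] The map
$$
\widetilde\mu\colon\Ja\to\mathcal C^0(M,\R),\qquad\widetilde\mu\coloneqq\sch+n\,\dd^*\theta+\nu,
$$
is a moment map for the group of these elements. More precisely, $\widetilde\mu(\varphi^*J)=\widetilde\mu(J)\circ\varphi$ whenever $\varphi^*\omega=\omega$, and for every $X\in\mathfrak g_\omega$ the function $J\mapsto\int_M\widetilde\mu(J)\kappa(X)\,\omega^n$ is smooth on $\Ja$, with differential $-\frac12\Om(X^*,\_)$.
\item[c)] If $\Lie_VJ=0$, then $\widetilde\mu(J)=\mu(J)$. At every other $J$, the uncorrected map $\mu$ violates the moment map equation.
\end{itemize}
\end{thmint}

Restricting to $\mathsf K$-invariant structures and vector fields gives back \cite[Theorem A]{ACPS}. The closest earlier result without symmetry is due to Goto \cite{Goto}. On a compact symplectic manifold with an arbitrary weighted volume form, he obtains a moment map with an $L^\infty$ density by ergodic averaging of a Ruelle-type phase. His theorem does not apply here, because the symplectic covering of $M$ is not compact. His correction and ours both rest on the boundedness of the K\"ahler cocycle of ${\rm Sp}(2n,\R)$, which Shelukhin \cite{She} had also used on $\Ja$. The integral \eqref{eq:nu} needs no ergodic theorem and produces a continuous function, in the spirit of Cuneo's theorem on almost additive sequences \cite{Cun}.

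By part a), a moment map for the whole of $\Ham$ requires another K\"ahler structure or another space. Our second result excludes the first option for all forms given by a local formula. We call a $2$-form $\Xi$ on $\Ja$ \emph{local} if $\Xi_J(u,v)=\int_Mb(J;u,v)$, where $b(J;u,v)$ is bilinear in $u,v$ and its value at $x$ is a smooth function of $x$ and of the jets of $J,u,v$ at $x$ of some fixed order.

\begin{thmint}[see Section \ref{sec:nogo}]\label{thm:B}
Let $(M,\omega)$ be as in Theorem \ref{thm:A} and let $\Xi$ be a local, closed, $\Ham$-invariant $2$-form on $\Ja$. Then there are $J\in\Ja$ and $X\in\ham$ such that
$$
u\coloneqq\Lie_XJ\neq0\qquad\text{and}\qquad\Xi_J(u,Ju)\leq0 .
$$
If $\Ji\neq\emptyset$, then $J$ can be chosen integrable.
\end{thmint}

Hence $\Ja$ carries a local, $\Ham$-invariant K\"ahler form only when the Lee form is exact. The second option, instead, always succeeds. Let $E\to M$ be a Hermitian vector bundle with a unitary connection. Let $\SE$ be the set of nowhere vanishing $E$-valued $n$-forms $\psi$ that are of type $(n,0)$ for some $J_\psi\in\Ja$. Each $\psi$ selects the form $\omega_\psi$ in the conformal class $[\omega]$ with $\omega_\psi^n=i^{n^2}\psi\wedge\overline\psi$. It also spans a line subbundle of $E$, whose curvature we write as $-i\chi_\psi$. Finally, let $w_\psi(X)$ be the speed at which $X$ rotates the phase of $\psi$, see \eqref{eq:w}, and let $\Aut\supset\Ham$ be the group of all diffeomorphisms preserving $[\omega]$.

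\begin{thmint}[see Section \ref{sec:forms}]\label{thm:C}
Let $(M,\omega)$ be as in Theorem \ref{thm:A}.
\begin{itemize}
\item[a)] The space $\SE$ has a K\"ahler structure, given by a pointwise formula, for which $\psi\mapsto J_\psi$ is holomorphic. The unitary automorphisms of $E$ covering elements of $\Aut$ preserve it, and their action has a moment map $\mathbf m$.
\item[b)] On the horizontal lift of any $X\in\ham$,
$$
\langle\mathbf m(\psi),X\rangle=\int_M\big(\sch+n\,\dd^*\theta-2\Lambda\chi_\psi-2n\,w_\psi(V)\big)\,\kappa(X)\,\omega_\psi^n ,
$$
where $\Lambda$ is the trace and all quantities are those of $(\omega_\psi,J_\psi)$.
\item[c)] If $E$ is trivial of rank $n+1$, then $\psi\mapsto(\omega_\psi,J_\psi)$ is onto $[\omega]\times\Ja$, and $\mathbf m$ gives a moment map for the full group $\Ham$. When $c_1(M,\omega)=0$ in $H^2(M,\mathbb Z)$, rank one suffices and $\chi_\psi=0$.
\item[d)] If $E$ is a line bundle with $c_1(E)=c_1(M,\omega)$, then $(\Ja,\Om)$ is a symplectic quotient of $\SE$ by $\mathcal C^\infty(M,S^1)$.
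\end{itemize}
\end{thmint}

The wedge pairing on complex volume forms goes back to Hitchin \cite{Hit}. Donaldson \cite{Don17} used bundle-valued $(n,0)$-forms, with an indefinite K\"ahler structure, to study Fano manifolds, and we borrow his linear algebra. The Ricci form of an arbitrary volume form is treated as a moment map in \cite{GST}. The new point for us is formula b), which also yields the linearization of $\mu$ needed for Theorem \ref{thm:A}.

As a consequence, the invariants of \cite[Corollary B]{ACPS} exist without a group of Lee type. Moreover, the symmetry assumed there turns out to be an Euler-Lagrange equation, as happens in CR geometry \cite{ACMY,LLS}.

\begin{corint}[see Section \ref{sec:main}]\label{cor:D}
Let $(M,\omega)$ be as in Theorem \ref{thm:A}.
\begin{itemize}
\item[a)] The mean value $\underline\mu$ of $\mu(J)+\frac{n-1}n\nu(J)$ does not depend on $J\in\Ja$.
\item[b)] For $X\in\mathfrak g_\omega$, the number $\mathcal F(X)\coloneqq\int_M(\widetilde\mu(J)-\underline\mu)\kappa(X)\,\omega^n$ is the same for all $J\in\Ja$ with $\Lie_XJ=0$.
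\item[c)] The critical points of the total Chern scalar curvature on the pairs in $[\omega]\times\Ja$ of fixed volume are exactly the pairs for which $\Lie_VJ=0$ and $\mu$ is constant.
\end{itemize}
\end{corint}

Two questions are left open. We do not know whether $\nu(J)$ can always be replaced by a smooth function on $M$; Goto asks the same in his setting. Also, Theorem \ref{thm:B} does not exclude non-local forms, although on Hopf manifolds these cannot in general extend the form used in \cite{ACPS} (Remark \ref{rem:hopf}).

\smallskip

Section \ref{sec:prel} fixes the notation. Section \ref{sec:forms} contains the proof of Theorem \ref{thm:C} and the linearization of $\mu$. Theorem \ref{thm:A} and Corollary \ref{cor:D} are proved in Section \ref{sec:main}, and Theorem \ref{thm:B} in Section \ref{sec:nogo}. Appendix \ref{app} contains a gluing lemma.

\section{Preliminaries and notation}\label{sec:prel}

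From now on, $(M^{2n},\omega)$ is as in Theorem \ref{thm:A}. Spaces of smooth sections are regarded as Fr\'echet manifolds, and non-degeneracy is meant in the weak sense.

\subsection{Twisted-Hamiltonian vector fields}

Since $n\geq2$, the form $\omega$ determines $\theta$ and $V$. Since $\theta$ is not exact, $\kappa\colon\ham\to\mathcal C^\infty(M,\R)$ is a well-defined isomorphism \cite[Proposition 2.1]{Vai}. For $X\in\ham$, Cartan's formula and $\theta(X)=\omega(V,X)$ give
\begin{equation}\label{eq:basic}
\Lie_X\omega=\theta(X)\omega,\qquad\theta(X)=-V(\kappa(X)),\qquad\kappa(V)=-1 .
\end{equation}
Thus $\kappa$ identifies $\mathfrak g_\omega$ with the $V$-invariant functions, and $V\in\mathfrak g_\omega$. The trace of a $2$-form $\beta$ is defined by $(\Lambda\beta)\,\omega^n=n\,\beta\wedge\omega^{n-1}$.

\begin{lemma}\label{lem:parts}
For every $1$-form $a$ and every $X\in\ham$,
$$
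\int_Ma(X)\,\omega^n=\int_M\big(\Lambda\dd a-n\,a(V)\big)\kappa(X)\,\omega^n .
$$
\end{lemma}

\begin{proof}
Put $h=\kappa(X)$. We have $a(X)\omega^n=n\,a\wedge(\dd h-h\theta)\wedge\omega^{n-1}$ and $a(V)\omega^n=n\,a\wedge\theta\wedge\omega^{n-1}$. Stokes' theorem for $h\,a\wedge\omega^{n-1}$ gives
$$
\int_Ma\wedge\dd h\wedge\omega^{n-1}=\int_Mh\big(\dd a-(n-1)a\wedge\theta\big)\wedge\omega^{n-1},
$$
and the claim follows.
\end{proof}

We write $\pi\colon(\widehat M,\widehat\omega_o)\to M$ for the minimal symplectic covering, see \cite[Section 1.1]{ACPS}. It is connected, $\widehat\omega_o$ is conformal to $\pi^*\omega$, and some deck transformation multiplies $\widehat\omega_o$ by a constant $\lambda>1$, which we fix. A Hamiltonian function compactly supported in an open set on which $\pi$ is injective defines a twisted-Hamiltonian field on $M$.

\subsection{Compatible almost complex structures}

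The compatible complex structures on $T_xM$ form a Siegel space $\mathcal Z_x$, which depends only on $[\omega]$. It is a Hermitian symmetric space of non-compact type, with complex structure $u\mapsto Ju$ and K\"ahler form $\sigma_J(u,v)=\tr(Juv)$. If a $(0,1)$-vector $W$ varies with $J$ and $\dot J=u$, then $\dot W^{1,0}=\frac i2uW$. Hence the subspace $T^{0,1}_J$ depends holomorphically on $J$.

Two points of $\mathcal Z_x$ are joined by a unique geodesic, which depends smoothly on them. We let $\Area(J_0,J_1,J_2)$ be the integral of a primitive of $\sigma$ around the geodesic triangle with these vertices, in this order. This function is smooth and invariant under linear symplectic maps. By Domic-Toledo \cite{DT} (see also \cite{CO}), there is a constant $C_n$ such that
\begin{equation}\label{eq:DT}
|\Area(J_0,J_1,J_2)|\leq C_n\quad\text{for all }J_0,J_1,J_2\in\mathcal Z_x .
\end{equation}

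Each $J\in\Ja$ defines the metric $g=\omega(\_,J\_)$, for which $JV=\theta^\sharp$ and so $\dv(JV)=-\dd^*\theta$. The \emph{Chern connection} is the unique connection preserving $g$ and $J$ whose torsion has no $(1,1)$-part \cite{Gau}. We write $i\rho$ for its curvature on $\Lambda^{n,0}$ and set $\sch\coloneqq2\Lambda\rho$. This defines $\mu$ on all of $\Ja$, in agreement with \cite{ACPS} on $\Ji$. By the condition on the torsion, the $(0,1)$-part of the Chern connection on $\Lambda^{n,0}$ is $\psi\mapsto(\dd\psi)^{n,1}$.

\section{Complex volume forms and the full twisted-Hamiltonian group}\label{sec:forms}

Let $E\to M$ be a Hermitian vector bundle with a unitary connection $\nabla$. On $E$-valued forms we put $\Lie_X\coloneqq\dd^\nabla(X\ins\_)+X\ins\dd^\nabla$. For $E$-valued $n$-forms, the metric of $E$ defines the Hermitian pairing
$$
H(\alpha,\beta)\coloneqq i^{n^2}\alpha\wedge\overline\beta ,
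$$
with values in the complex $2n$-forms. Forms of different types are $H$-orthogonal, and $H(\psi,\psi)=\omega_\psi^n$ for $\psi\in\SE$. Note that $\psi$ determines $J_\psi$, since $T^{0,1}$ is its kernel. For a real vector field $X$ we define $w_\psi(X)$ by
\begin{equation}\label{eq:w}
w_\psi(X)\,\omega_\psi^n\coloneqq\Imm H(\Lie_X\psi,\psi).
\end{equation}

\subsection{The K\"ahler structure}

The following computation is pointwise; compare \cite[Section 2]{Don17}.

\begin{lemma}\label{lem:alg}
Let $\alpha,\beta\in T_\psi\SE$ project to $u,v\in T_J\Ja$, where $J=J_\psi$. Then $\alpha=\alpha^{n,0}-\frac i2u\cdot\psi$, where $u$ acts as a derivation and $\alpha^{n,0}$ is an arbitrary $E$-valued $(n,0)$-form. Moreover,
\begin{equation}\label{eq:alg}
\Imm H(\alpha,\beta)=\Imm H(\alpha^{n,0},\beta^{n,0})+\tfrac18\tr(Juv)\,\omega_\psi^n .
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=e^1\wedge\dots\wedge e^n\otimes s$, with $e^j$ of type $(1,0)$. Differentiating $e^j\circ J=ie^j$ gives $(\dot e^j)^{0,1}=-\frac i2e^j\circ u$, which proves the first claim. Let $e^j\circ u=\sum_ku_{jk}\overline e^k$, and similarly for $v$. Each non-zero term of $(u\cdot\psi)\wedge\overline{v\cdot\psi}$ comes from $\psi\wedge\overline\psi$ by exchanging one $e^j$ with one $\overline e^k$. Hence
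$$
H(u\cdot\psi,v\cdot\psi)=-\sum_{j,k}u_{jk}\overline{v_{kj}}\;\omega_\psi^n=-\tr\big(uv|_{T^{1,0}}\big)\omega_\psi^n=-\tfrac12\big(\tr(uv)-i\tr(Juv)\big)\omega_\psi^n ,
$$
and \eqref{eq:alg} follows.
\end{proof}

We define
$$
\tOm(\alpha,\beta)\coloneqq8\Imm\int_MH(\alpha,\beta),\qquad\mathbb I\alpha\coloneqq-i\alpha^{n,0}+i\alpha^{n-1,1}.
$$
An infinitesimal unitary automorphism of $E$ acts on forms by an operator $\xi=\Lie_X+A$, where $A$ is a skew-Hermitian endomorphism of $E$. We consider those for which $X$ preserves $[\omega]$, and set
\begin{equation}\label{eq:m}
\langle\mathbf m(\psi),\xi\rangle\coloneqq\tfrac14\tOm(\xi\psi,\psi)=2\int_Mw_\psi(X)\,\omega_\psi^n+2\Imm\int_MH(A\psi,\psi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C} a)]
The form $\tOm$ is closed, being the restriction of a constant form on a vector space. Since $(Ju)\cdot\psi=i\,u\cdot\psi$, the operator $\mathbb I$ preserves $T_\psi\SE$ and covers $u\mapsto Ju$. It preserves $\tOm$, and by \eqref{eq:alg}
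$$
\tOm(\alpha,\mathbb I\alpha)=8\int_MH(\alpha^{n,0},\alpha^{n,0})+\int_M\tr(u^2)\,\omega_\psi^n>0\qquad\text{for }\alpha\neq0 .
$$
To see that $\mathbb I$ is integrable, fix $J_0$ and write $T^{0,1}_J$ as the graph of $Z_J\colon T^{0,1}_{J_0}\to T^{1,0}_{J_0}$. Then $J\mapsto Z_J$ is a holomorphic chart of $\Ja$. Put $s_\psi\coloneqq({\rm Id}+Z_{J_\psi})^*\overline\psi$, a nowhere vanishing section of $\Lambda^{0,n}_{J_0}\otimes\overline E$. The map $\psi\mapsto(Z_{J_\psi},s_\psi)$ identifies $\SE$ with an open subset of a complex Fr\'echet space. The derivative of $s_\psi$ along $\alpha$ is the sum of $({\rm Id}+Z_J)^*\overline{\alpha^{n,0}}$ and of a term that is complex linear in $\dot Z$. So this chart turns $\mathbb I$ into multiplication by $i$.

Pull-back by the automorphisms in the statement preserves $\SE$, the type decomposition and $\int_MH$. Hence it preserves $\mathbb I$ and $\tOm$, and $\mathbf m$ is equivariant. As $\xi$ is linear and skew for $\tOm$, the differential of \eqref{eq:m} is $\frac12\tOm(\xi\psi,\_)=-\frac12\tOm(\xi^*,\_)$.
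\end{proof}

\subsection{The twisted-Hamiltonian components of the moment map}

Fix $\psi\in\SE$, let $J=J_\psi$, and let $\ell\subset E$ be the line bundle spanned by $\psi$, with the projected connection. We give $\Lambda^{n,0}$ the Chern connection of $(\omega_\psi,J)$. Then $\psi$ is a section of $\Lambda^{n,0}\otimes\ell$ of constant length, so its covariant derivative is $ia\otimes\psi$ for a real $1$-form $a$. This form satisfies
\begin{equation}\label{eq:a}
\dd a=\rho-\chi_\psi,\qquad(\dd^\ell\psi)^{n,1}=ia^{0,1}\wedge\psi .
\end{equation}

\begin{lemma}\label{lem:w}
For every real vector field $X$ we have $w_\psi(X)=a(X)-\frac12\dv(JX)$, the divergence being taken with respect to $\omega_\psi^n$.
\end{lemma}

\begin{proof}
For a complex vector field $W$, define $c(W)$ by $H(\Lie_W\psi,\psi)=c(W)\omega_\psi^n$. If $W$ has type $(0,1)$, then $W\ins\psi=0$, and \eqref{eq:a} gives $c(W)=ia(W)$. Differentiating $H(\psi,\psi)=\omega_\psi^n$ gives $c(W)+\overline{c(\overline W)}=\dv W$ for every $W$. So $c(W)=ia(W)+\dv W$ when $W$ has type $(1,0)$. Therefore $c(X)=ia(X)+\frac12\dv(X-iJX)$, and $w_\psi(X)$ is its imaginary part.
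\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} b), c), d)]
The Lie algebra $\ham$ depends only on the conformal class, so in b) we may assume $\omega_\psi=\omega$. By \eqref{eq:m}, Lemma \ref{lem:w} and Lemma \ref{lem:parts},
$$
\langle\mathbf m(\psi),X\rangle=2\int_Ma(X)\,\omega^n=\int_M\big(2\Lambda\dd a-2n\,a(V)\big)\kappa(X)\,\omega^n .
$$
Now $2\Lambda\dd a=\sch-2\Lambda\chi_\psi$ by \eqref{eq:a}, while $a(V)=w_\psi(V)-\frac12\dd^*\theta$ by Lemma \ref{lem:w}. This proves b).

If $E$ is trivial, with the trivial connection, then $\Aut$ itself acts on $E$, and it does so through horizontal lifts. For each $J$, the bundle $\Lambda_J^{n,0}\otimes\C^{n+1}$ has real rank greater than $2n$. So it has a nowhere vanishing section, which we can rescale to induce any form in $[\omega]$. If $c_1(M,\omega)=0$, then $\Lambda_J^{n,0}$ is already trivial. This proves c).

In d), the bundle $\Lambda^{n,0}_J\otimes E$ is trivial for each $J$. By \eqref{eq:m}, the moment map of $\mathcal C^\infty(M,S^1)$ is $\psi\mapsto2\omega_\psi^n$. Its level set $\{\omega_\psi=\omega\}$ is a principal $\mathcal C^\infty(M,S^1)$-bundle over $\Ja$. A vector $\alpha$ tangent to this level set has $\alpha^{n,0}=if\psi$ with $f$ real. By \eqref{eq:alg}, the restriction of $\tOm$ to it is the pull-back of $\Om$.
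\end{proof}

\subsection{A linearization formula}

We can now differentiate $\mu$ with no invariance or integrability condition.

\begin{proposition}\label{prop:lin}
For all $J\in\Ja$, $v\in T_J\Ja$ and $X\in\ham$, with $h=\kappa(X)$,
\begin{equation}\label{eq:lin}
\int_M\dd\mu|_J(v)\,h\,\omega^n=\tfrac12\,\Om_J\big(\Lie_XJ+n\,h\,\Lie_VJ,\,v\big).
\end{equation}
\end{proposition}

\begin{proof}
Take $E$ as in Theorem \ref{thm:C} d), so that $\chi_\psi$ does not depend on $\psi$. Choose $\psi$ over $(\omega,J)$, and move it inside $\{\omega_\psi=\omega\}$ with velocity $\beta=-\frac i2v\cdot\psi$. Let $Y$ be a vector field preserving $[\omega]$. Then $\Lie_Y\psi$ is tangent to $\SE$ and projects to $\Lie_YJ$. Since $H(\beta,\psi)=0$, we have $H(\Lie_Y\beta,\psi)=-H(\beta,\Lie_Y\psi)$. By \eqref{eq:w} and \eqref{eq:alg}, the variation of $w_\psi(Y)$ is therefore given by
$$
\dot w(Y)\,\omega^n=\Imm\big(H(\Lie_Y\beta,\psi)+H(\Lie_Y\psi,\beta)\big)=2\Imm H(\Lie_Y\psi,\beta)=\tfrac14\tr\big(J(\Lie_YJ)v\big)\omega^n .
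$$
Differentiating the identity in Theorem \ref{thm:C} b) gives $\int_M\dot\mu\,h\,\omega^n=2\int_M\big(\dot w(X)+nh\,\dot w(V)\big)\omega^n$. The claim follows by taking $Y=X$ and $Y=V$.
\end{proof}

For $h=1$, that is $X=-V$, formula \eqref{eq:lin} reads
\begin{equation}\label{eq:total}
\int_M\dd\mu|_J(v)\,\omega^n=\tfrac{n-1}2\,\Om_J(\Lie_VJ,v).
\end{equation}

\section{The corrected moment map and the Futaki invariant}\label{sec:main}

Let $\Theta_t$ be the flow of $V$ and put $J^t\coloneqq\Theta_t^*J$. The function $\Area(J^{-t},J,J^t)$ is smooth on $\R\times M$. It is $O(t^2)$ as $t\to0$, because the triangle has diameter $O(t)$, and it is bounded by \eqref{eq:DT}. So \eqref{eq:nu} converges absolutely and uniformly on $M$, and $\nu(J)$ is continuous. We show that it cancels the second term in \eqref{eq:lin}.

\begin{proposition}\label{prop:nu}
If $h\in\mathcal C^\infty(M,\R)$ is $V$-invariant, then $N(J)\coloneqq\int_M\nu(J)h\,\omega^n$ is smooth on $\Ja$ and
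$$
\dd N|_J(v)=-\tfrac n2\,\Om_J(h\Lie_VJ,v).
$$
\end{proposition}

\begin{proof}
Let $(J_s)_{s\in[0,1]}$ be the pointwise geodesic between two structures $J_0,J_1$. For $a,b\in\R$ and $x\in M$, let $r\mapsto\gamma(r,s)$, $r\in[0,1]$, be the geodesic of $\mathcal Z_x$ from $J_s^a(x)$ to $J_s^b(x)$. Set
$$
S(a,b)(x)\coloneqq\int_0^1\!\!\int_0^1\sigma(\partial_r\gamma,\partial_s\gamma)\,\dd r\,\dd s,\qquad\Phi(t)\coloneqq\int_MS(0,t)\,h\,\omega^n .
$$
The surface $\gamma$ is bounded by a geodesic quadrilateral. Hence $|S(a,b)|\leq2C_n$ by \eqref{eq:DT}, and $\Phi$ is bounded. Moreover, $\Phi$ is smooth, with $\Phi(0)=0$ and
$$
\Phi'(0)=\int_0^1\Om_{J_s}(h\Lie_VJ_s,\partial_sJ_s)\,\dd s .
$$
Stokes' theorem on the prism swept out by the triangles $(J_s^{-t},J_s,J_s^t)$ gives
$$
\Area(J_1^{-t},J_1,J_1^t)-\Area(J_0^{-t},J_0,J_0^t)=S(-t,t)-S(-t,0)-S(0,t).
$$
The flow preserves $\omega$, so $S(a+t,b+t)=S(a,b)\circ\Theta_t$. As it also preserves $h$, the integral of the right-hand side against $h\,\omega^n$ equals $\Phi(2t)-2\Phi(t)$. Next,
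$$
\int_\varepsilon^T\frac{\Phi(2t)-2\Phi(t)}{t^2}\,\dd t=2\int_T^{2T}\frac{\Phi(t)}{t^2}\,\dd t-2\int_\varepsilon^{2\varepsilon}\frac{\Phi(t)}{t^2}\,\dd t\ \longrightarrow\ -2\log2\;\Phi'(0)
$$
as $\varepsilon\to0$ and $T\to\infty$. We conclude that
$$
N(J_1)-N(J_0)=-\frac n2\int_0^1\Om_{J_s}(h\Lie_VJ_s,\partial_sJ_s)\,\dd s .
$$
The right-hand side is a smooth function of $J_1$. Its differential at $J_1=J_0$ is the one claimed, and $J_0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $\varphi\in\Aut$ we have $\Om_{\varphi^*J}(\varphi^*u,\varphi^*v)=\int_M\tr(Juv)\,(\varphi^{-1})^*\omega^n$. Taking $v=Ju$ with small support, we see that $\varphi$ preserves $\Om$ if and only if it preserves $\omega^n$. Since $\varphi$ is conformal, this means $\varphi^*\omega=\omega$, which proves a).

A diffeomorphism preserving $\omega$ also preserves $\theta$ and $V$, so $\mu$ and $\nu$ are equivariant. If $X\in\mathfrak g_\omega$, then $\kappa(X)$ is $V$-invariant by \eqref{eq:basic}. By Propositions \ref{prop:lin} and \ref{prop:nu}, the function $\int_M\widetilde\mu\,\kappa(X)\,\omega^n$ is smooth with differential $\frac12\Om(\Lie_XJ,\_)=-\frac12\Om(X^*,\_)$. This proves b).

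If $\Lie_VJ=0$, the triangles in \eqref{eq:nu} are points and $\nu(J)=0$. For $X=-V$, the moment map equation for $\mu$ requires the left-hand side of \eqref{eq:total} to equal $-\frac12\Om_J(\Lie_VJ,v)$ for all $v$. This forces $\Lie_VJ=0$, which proves c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Part a) follows from \eqref{eq:total} and Proposition \ref{prop:nu} with $h=1$, because $\Ja$ is connected. If $X$ preserves $J_0$ and $J_1$, it preserves the pointwise geodesic between them, by uniqueness. Then $X^*$ vanishes along this path, and b) follows from Theorem \ref{thm:A}.

For c), let $\mathcal E\coloneqq\int_M\sch\omega^n=\int_M\mu\,\omega^n=2n\int_M\rho\wedge\omega^{n-1}$. By \eqref{eq:total}, it is critical in $J$ exactly when $\Lie_VJ=0$. The variation $e^{tf}\omega$ is induced by $e^{ntf/2}\psi$, with $E$ a line bundle. By \eqref{eq:a}, it gives $\dot\rho=\dd\dot a$ with $\dot a=\frac n2\dd f\circ J$. Lemma \ref{lem:parts} for $X=-V$ reads $\int_M\Lambda\dd\dot a\,\omega^n=(n-1)\int_M\dot a(V)\,\omega^n$. Hence
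$$
\dot{\mathcal E}=(n-1)\int_M\big(f\,\sch+n\,\dd f(\theta^\sharp)\big)\omega^n=(n-1)\int_Mf\mu\,\omega^n .
$$
This vanishes for all $f$ of mean zero exactly when $\mu$ is constant.
\end{proof}

\section{Non-existence of local invariant K\"ahler structures}\label{sec:nogo}

Let $\Xi=\int_Mb$ be a local, closed, $\Ham$-invariant $2$-form on $\Ja$. After integrating by parts, we may assume that $b(J;u,v)$ contains no derivative of $v$. Then $b$ is uniquely determined by $\Xi$, and so it commutes with pull-back by $\Ham$. The idea of the proof is that the deck transformations force $b$ to be scale invariant, and that this is incompatible with positivity.

\subsection{The flat model}

Give $\R^{2n}=\R^n_x\times\R^n_y$ the form $\sum_j\dd x_j\wedge\dd y_j$. An open embedding of a subset of $\R^{2n}$ into $\R^{2n}$ or $\widehat M$ is called \emph{admissible} if it is symplectic up to a factor in $\lambda^{\mathbb Z}$.

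\begin{lemma}\label{lem:flat}
The lift of $b$ to $\widehat M$ has the same expression $b_0$ in all admissible charts, and $b_0$ commutes with pull-back by admissible maps of $\R^{2n}$. If $J$ is constant, then $b_0(J;u,v)$ has constant coefficients and no term of order zero in $u$.
\end{lemma}

\begin{proof}
The lift of $b$ is invariant under Hamiltonian isotopies of $\widehat M$ with small support. The group they generate is transitive on points, and it realizes every germ of symplectomorphism fixing a point. So it is transitive on germs of Darboux charts, and $b$ has the same expression in all of them. The lift is also invariant under deck transformations. Every admissible chart is a Darboux chart followed by a deck transformation, which gives the first claim.

For constant $J$, invariance under translations shows that the coefficients are constant. The dilation by $\sqrt\lambda$ fixes constant tensors $J,u,v$ and multiplies constant $2n$-forms by $\lambda^n\neq1$. So $b_0(J;u,v)=0$ for such tensors.
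\end{proof}

For compactly supported $u,v$, put $\Xi^0_J(u,v)\coloneqq\int_{\R^{2n}}b_0(J;u,v)$. By Lemma \ref{lem:glue}, any bounded piece of a compatible structure on $\R^{2n}$ can be placed inside $M$ by an admissible chart. Hence $\Xi^0$ is skew-symmetric and closed on compactly supported variations.

For a symmetric complex matrix function $\tau$ with $\Imm\tau>0$, let $J_\tau$ be the compatible structure whose $(1,0)$-forms are spanned by the components of $\dd y-\tau\,\dd x$. The map $\tau\mapsto J_\tau$ is holomorphic, and we use $\tau$ as a coordinate. Let $X_h$ denote the Hamiltonian field of $h$. If $\tau$ and $h$ depend only on $x$, the flow of $X_h$ is $(x,y)\mapsto(x,y-t\nabla h)$, and it acts by
\begin{equation}\label{eq:shear}
\tau\longmapsto\tau+t\Hess h .
\end{equation}

\subsection{Periodic structures}

Fix a period, and consider matrices ${\rm diag}(\tau(x_1),i,\dots,i)$ with $\tau$ periodic. For periodic complex variations $f,k$ of $\tau$, the form $b_0$ is the standard volume form times a periodic function of $x_1$. Let $\Xi^\flat_\tau(f,k)$ be the mean value of this function. For real periodic functions $p>0$, $f$ and $k$, we set
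$$
B_p(f,k)\coloneqq\Xi^\flat_{ip}(f,ik),
$$
and we write $\partial_k$ for the derivative with respect to $p$ in the direction $k$.

\begin{lemma}\label{lem:B}
We have $\partial_kB_p(f,l)=\partial_lB_p(f,k)$ and $B_{\lambda p}=\lambda^{-n-2}B_p$. Moreover, $B_s(f,1)=0$ for every constant $s>0$.
\end{lemma}

\begin{proof}
The form $\Xi^\flat$ is skew-symmetric and closed. To see this, multiply the periodic variations by a cut-off function $\eta(x/R,y/R)$, insert them in the corresponding identities for $\Xi^0$, divide by $R^{2n}$ and let $R\to\infty$. The terms containing derivatives of $\eta$ disappear in the limit.

By \eqref{eq:shear}, $\Xi^\flat$ is invariant under $\tau\mapsto\tau+f$ for every real periodic $f$. The identity $\dd\Xi^\flat(f,ik,il)=0$ therefore reduces to the first claim.

Consider the linear map that fixes $x_1$, multiplies $y_1$ by $\lambda^{-1}$ and multiplies the other coordinates by $\lambda^{-1/2}$. It is admissible, has determinant $\lambda^{-n}$, and pulls $\tau(x_1)$ back to $\lambda\tau(x_1)$. Hence $\Xi^\flat_{\lambda\tau}(\lambda f,\lambda k)=\lambda^{-n}\Xi^\flat_\tau(f,k)$, which is the second claim. Finally, $B_s(f,1)=-\Xi^\flat_{is}(i,f)=0$ by Lemma \ref{lem:flat}.
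\end{proof}

\begin{lemma}\label{lem:zero}
If $B_p(f,f)\geq0$ for all $p$ and $f$, then $B=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:B}, for each $f$ the $1$-form $k\mapsto B_p(f,k)$ is closed on the convex cone of positive periodic functions. Let $m_p(f)$ be its primitive vanishing at $p=1$; it is linear in $f$. The same lemma gives $m_s=0$ for all constants $s>0$, and then $m_{\lambda p}=\lambda^{-n-1}m_p$. Integrating the hypothesis along the segment from $q$ to $p$ gives
\begin{equation}\label{eq:mono}
(m_p-m_q)(p-q)\geq0 .
\end{equation}
Taking $q=s\to0$, we get $m_p(p)\geq0$. Taking $q=\lambda p$, we get $(1-\lambda^{-n-1})(1-\lambda)m_p(p)\geq0$. Hence $m_p(p)=0$ for all $p$, and \eqref{eq:mono} becomes $m_p(q)+m_q(p)\leq0$. Replacing $q$ by $\lambda^jq$ gives
$$
\lambda^jm_p(q)+\lambda^{-j(n+1)}m_q(p)\leq0 .
$$
Letting $j\to\infty$, we obtain $m_p(q)\leq0$ for all $q>0$. The choice $q=p\pm\varepsilon f$ shows that $m_p(f)=0$. So $m=0$, and hence $B=0$.
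\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that one of the two assertions fails. By Lemmas \ref{lem:flat} and \ref{lem:glue}, in either case
\begin{equation}\label{eq:pos}
\Xi_J^0(u,Ju)>0\quad\text{if $(\R^{2n},J)$ is biholomorphic to $\C^n$, $h\in\mathcal C^\infty_c(\R^{2n})$ and $u=\Lie_{X_h}J\neq0$.}
\end{equation}

\emph{Step 1: structures independent of $y$.} Let $U(x)$ be a function on $\R^n$ with uniformly positive Hessian, and let $J=J_{i\Hess U}$. Then $\nabla U+iy$ is a biholomorphism onto $\C^n$. Take $h\in\mathcal C_c^\infty(\R^n_x)$ and $u=\Lie_{X_h}J$, which corresponds to $\Hess h$ by \eqref{eq:shear}. The density $b_0(J;u,Ju)$ is a function $Q(U,h)$ of $x$ alone. Apply \eqref{eq:pos} to $h(x)\eta(y/R)$, with $\eta$ a cut-off function, divide by $R^n$ and let $R\to\infty$. We obtain
$$
\int_{\R^n}Q(U,h)\,\dd x\geq0 .
$$

\emph{Step 2: $B$ vanishes.} Given periodic functions $p>0$ and $f$, write $p=\bar p+P''$ and $f=\bar f+F''$, with $\bar p,\bar f$ constant and $P,F$ periodic. Let $\eta\colon\R^n\to[0,1]$ be smooth with compact support in the open unit ball. Let $h_0\in\mathcal C_c^\infty(\R^n)$ be equal to $\frac12\bar fx_1^2$ on that ball. Put
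$$
U_R=\tfrac12(\bar px_1^2+x_2^2+\dots+x_n^2)+\eta(x/R)P(x_1),\qquad h_R=R^2h_0(x/R)+\eta(x/R)F(x_1).
$$
On $|x|\leq R$, up to errors that are $O(1/R)$ together with their derivatives,
$$
\Hess U_R={\rm diag}\big(\bar p+\eta(x/R)P'',1,\dots,1\big),\qquad\Hess h_R={\rm diag}\big(\bar f+\eta(x/R)F'',0,\dots,0\big).
$$
The first entry of $\Hess U_R$ is a convex combination of $\bar p$ and $p$, so Step 1 applies for large $R$. On $|x|\geq R$, the structure $J$ is constant and the derivatives of $\Hess h_R$ are $O(1/R)$. By Lemma \ref{lem:flat}, $Q(U_R,h_R)=O(1/R)$ there, on a support of volume $O(R^n)$. Consequently
$$
0\leq\lim_{R\to\infty}R^{-n}\int_{\R^n}Q(U_R,h_R)\,\dd x=\int_{|z|\leq1}B_{\bar p+\eta(z)P''}\big(\bar f+\eta(z)F'',\bar f+\eta(z)F''\big)\,\dd z .
$$
Letting $\eta$ tend to $1$ on the ball, we get $B_p(f,f)\geq0$. By Lemma \ref{lem:zero}, $B=0$ for every period.

\emph{Step 3: the contradiction.} Let $J_0$ be the standard structure and put $u=\Lie_{X_h}J_0$. The density $b_0(J_0;u,J_0u)$ is a quadratic differential expression in $h$ with constant coefficients. For $\zeta\neq0$, let $q(\zeta)$ be its mean value when $h=\cos\langle\zeta,\_\rangle$. By Plancherel's theorem, for compactly supported $h$ the number $\Xi^0_{J_0}(u,J_0u)$ is a fixed multiple of $\int q(\zeta)|\widehat h(\zeta)|^2\dd\zeta$.

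If $\zeta$ lies on the $x_1$-axis, then $q(\zeta)=B_1(h'',h'')=0$ by Step 2. By Lemma \ref{lem:flat}, $q$ is ${\rm U}(n)$-invariant, so it vanishes identically. Thus $\Xi^0_{J_0}(u,J_0u)=0$ for every compactly supported $h$. But $u\neq0$ when $h\neq0$, since Euclidean space has no non-zero compactly supported Killing field. This contradicts \eqref{eq:pos}.
\end{proof}

\begin{remark}\label{rem:hopf}
Let $M=(\C^n\setminus\{0\})/(z\sim2z)$, and let $\omega$ be the standard form divided by $\sum_jc_j|z_j|^2$, with $c_j>0$ and $c_1\neq c_2$. The diagonal torus $\mathsf K$ satisfies the assumptions of \cite{ACPS}. Yet no $\Ham$-invariant $2$-form on $\Ja$, local or not, restricts to $\Om$ on the $\mathsf K$-invariant structures. Indeed, the map $\varphi$ exchanging $z_1$ and $z_2$ lies in ${\rm U}(n)\subset\Ham$, normalizes $\mathsf K$ and fixes the standard structure $J_0$. Invariance would give $\int_M\tr(u^2)(\omega^n-\varphi^*\omega^n)=0$ for all $\mathsf K$-invariant $u\in T_{J_0}\Ja$. This fails for non-zero $u$ supported in $\{|z_1|>|z_2|\}$.
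\end{remark}

\appendix

\section{A gluing lemma}\label{app}

The constructions below are standard. We include them to keep track of the scale factor.

\begin{lemma}\label{lem:glue}
Let $J$ be a compatible almost complex structure on $\R^{2n}$ and let $D\subset\R^{2n}$ be a bounded ball. There are an admissible chart $c\colon D\to\widehat M$, with $\pi\circ c$ injective, and $J'\in\Ja$ such that $(\pi\circ c)^*J'=J$. If $(\R^{2n},J)$ is biholomorphic to $\C^n$ and $\Ji\neq\emptyset$, then $J'$ can be chosen integrable.
\end{lemma}

\begin{proof}
For the first claim, contract a slightly larger ball into a small Darboux chart by a power of $\lambda^{-1/2}$. Then extend the structure from the image of $\overline D$ to $M$, using that the spaces $\mathcal Z_x$ are contractible.

For the second claim, identify $(\R^{2n},J)$ with $\C^n$, write the symplectic form as $i\partial\overline\partial\phi$, and suppose $D\subset\{|z|<r\}$. Let $\eta$ be a cut-off function equal to $1$ on $\{|z|\leq r+1\}$. Let $\gamma$ be a smooth convex function that vanishes on $[0,r^2]$, has positive derivative on $(r^2,\infty)$ and is eventually affine. For large $A$, the function $\eta\phi+A\gamma(|z|^2)$ is strictly plurisubharmonic and equals $\phi$ on $D$. After rescaling $z$ and subtracting a constant, it has the form $|z|^2+k(z)$ with $k$ compactly supported.

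Now take $J_1\in\Ji$ and a small holomorphic coordinate ball $W\subset\widehat M$, which we identify with its image in $M$. We may assume that $\widehat\omega_o=i\partial\overline\partial\big(|z|^2+O(|z|^3)\big)$ on $W$. Cutting off the remainder in a small ball, we make the potential equal to $|z|^2$ near $0$ and keep it strictly plurisubharmonic. We then add $\varepsilon^2k(z/\varepsilon)$, with $\varepsilon^2\in\lambda^{\mathbb Z}$ small. The result is a K\"ahler form $\omega_1$ on $W$ that contains a holomorphic copy of $D$, scaled by $\varepsilon^2$. It differs from $\widehat\omega_o$ by $i\partial\overline\partial$ of a compactly supported function.

Moser's argument along the segment from $\widehat\omega_o$ to $\omega_1$ gives a compactly supported diffeomorphism $\varphi$ of $W$ with $\varphi^*\omega_1=\widehat\omega_o$. We take $J'=\varphi^*J_1$ and $c(z)=\varphi^{-1}(\varepsilon z)$.
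\end{proof}

\end{document}
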